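\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rset}{\mathbb{R}}
\newcommand{\paths}{\mathcal{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Unif}{\operatorname{Unif}}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Marginal distributions of continuous processes]{The marginal distributions of continuous real processes. With application to random maps}
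\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The one-dimensional distributions of a real process with continuous trajectories vary continuously in time. The converse is false, and the usual sufficient conditions for a family $(\mu_t)_{t\in[0,1]}$ to belong to a continuous process require connected supports or regularity in a Wasserstein metric. We give a necessary and sufficient condition. For weakly continuous families without atoms, it says that the union bound is the only obstruction: whenever times $t_i$ and intervals $B_i$ satisfy $\sum_i \mu_{t_i}(B_i)<1$, some continuous function $x$ must satisfy $x(t_i)\notin B_i$ for all $i$. A variant of the condition covers arbitrary families. Moreover, if a continuous process with the given margins exists, then one can be obtained by tossing a fair coin between two quantile processes, whereas a single quantile process does not always suffice. The admissible families form a complete analytic set, so that no Borel criterion exists. As an application, we characterize the Markov chains on an interval that arise by iterating random continuous maps.
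\end{abstract}

\maketitle

\section{Introduction}

A stochastic model is often specified through its margins: a probability measure $\mu_t$ on the real line is prescribed for each $t\in[0,1]$, and one looks for a process $X$ such that $X_t$ has law $\mu_t$. One solution is always available, namely the quantile process $X_t=Q_t(V)$, where $Q_t$ is the quantile function of $\mu_t$ and $V$ is uniform on $(0,1)$. The question becomes harder if the trajectories are required to be continuous. The map $t\mapsto\mu_t$ must then be weakly continuous, but the family $\mu_t=(1-t)\delta_0+t\delta_1$ shows that this is not enough.

The problem goes back at least to Blumenthal and Corson \cite{BC70,BC72}, who considered general index and state spaces. They showed that weak continuity suffices if the index space is compact and totally disconnected, or if the measures have full support in a connected and locally connected state space. In the theory of random dynamical systems, the same problem asks which Markov chains can be represented by random continuous maps; see \cite[Section~1.1]{Kifer} and, for further sufficient conditions, \cite{JKR,Quas}. A second group of results assumes regularity in time. The superposition principle yields a continuous process if $t\mapsto\mu_t$ is absolutely continuous, with finite $p$-energy, in a Wasserstein metric of order $p>1$ \cite{AGS,Lisini}, while for $p=1$ one has to allow for jumps \cite{ALS}. Lowther \cite{Lowther} constructs a continuous martingale for weakly continuous families that increase in the convex order and have connected supports. Markov processes with given margins are studied in \cite{BJ,Pitcho}.

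For upper semicontinuous trajectories, there is an exact criterion: the right-continuous quantiles must be upper semicontinuous in $t$ \cite[Lemma~3.2 and Proposition~4.1]{SS}. For continuous trajectories, however, no necessary and sufficient condition seems to be known, even on the real line. The quantile process no longer decides the matter, since it may jump although a continuous solution exists. Nor can one pass to the limit in the duality theorems for finitely many margins \cite{Kellerer,Strassen}, because the margins give no control over the modulus of continuity.

In this paper we solve the problem for real processes, without any assumption on the family (Proposition~\ref{prop:main}). The criterion is easiest to state for weakly continuous families without atoms. Such a family belongs to a continuous process if and only if, for all sequences of times $t_i$ and intervals $B_i$ with $\sum_i\mu_{t_i}(B_i)<1$, there is a continuous function $x$ with $x(t_i)\notin B_i$ for all $i$. In the presence of atoms, limits of such constraints must be admitted too. We also prove that a family belongs to a continuous process if and only if it is the average of \emph{two} families with continuous quantile processes. The quantifier over continuous functions cannot be traded for a Borel condition on the family (Proposition~\ref{prop:analytic}).

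The criterion is a max-flow min-cut theorem \cite{FF} in the plane of time and space. As for finite planar networks \cite{Hassin}, we describe flows by potentials that are Lipschitz with respect to a dual shortest-path distance. The main work is to construct a symmetric, lower semicontinuous version of that distance, and to show that potentials can be flattened along the gaps of the supports. Baire's theorem then splits the family into two parts with continuous quantile processes.

Section~\ref{sec:families} introduces the criterion and collects its elementary properties. The dual distance is constructed in Section~\ref{sec:distance}, and the characterization is proved in Section~\ref{sec:main}. Random maps, the absence of a Borel criterion and some examples are treated in Section~\ref{sec:applications}. Section~\ref{sec:conclusion} states what remains open. Two facts from general topology are recorded in the appendix.

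\section{Realizable families and gates}
\label{sec:families}

Let $\paths$ be the space of continuous functions from $[0,1]$ to $\rset$, with the supremum norm. Its elements are called \emph{paths}. A \emph{family} is a collection $\mu=(\mu_t)_{t\in[0,1]}$ of Borel probability measures on $\rset$. It is \emph{realizable} if there exists a random element $X$ of $\paths$ such that $X_t$ has law $\mu_t$ for every $t$. We abbreviate upper and lower semicontinuous to usc and lsc. Intervals may be unbounded, degenerate or empty.

Let $F_t$ be the distribution function of $\mu_t$. For $0<v<1$, the two quantile functions are
\[
  Q_t^-(v)=\inf\{y: F_t(y)\ge v\},\qquad Q_t^+(v)=\sup\{y:F_t(y)\le v\}.
\]
We call $\mu$ \emph{regular} if $t\mapsto Q_t^+(v)$ is continuous for almost every $v$. A regular family is realized by its quantile process.

Let $\mathcal{I}$ be the set of intervals $I=(a,b)$ with rational endpoints $a<b$. For such an interval, put
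\[
  T_I=\{t\in[0,1]:\mu_t(I)=0\},\qquad f_I(t)=F_t(a),\quad t\in T_I.
\]
Thus $T_I$ consists of the times at which $I$ lies in a gap of the support, and $f_I$ is the mass below that gap. Item (ii) of the next lemma is the analogue for weakly continuous families of \cite[Lemma~3.2]{SS}.

\begin{lem}
\label{lem:quantile}
Let $\mu$ be weakly continuous.
\begin{enumerate}[(i)]
\item For every $I\in\mathcal{I}$, the set $T_I$ is closed and $f_I$ is continuous on $T_I$.
\item For every $v\in(0,1)$, the map $t\mapsto Q_t^+(v)$ is usc and $t\mapsto Q_t^-(v)$ is lsc.
\item If $f_I(T_I)$ is a Lebesgue null set for every $I\in\mathcal{I}$, then $\mu$ is regular.
\end{enumerate}
\end{lem}

\begin{proof}
By the portmanteau theorem, $t\mapsto\mu_t(B)$ is lsc for open $B$ and usc for closed $B$.

\textit{(i)} The first statement follows at once. On $T_I$ we have $f_I(t)=\mu_t((-\infty,a])=\mu_t((-\infty,b))$, so that $f_I$ is both usc and lsc.

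\textit{(ii)} We have $Q_t^+(v)<y$ if and only if $\mu_t((-\infty,y))>v$, and $Q_t^-(v)>y$ if and only if $F_t(y)<v$. Both conditions are open in $t$.

\textit{(iii)} If $Q_t^-(v)<Q_t^+(v)$, choose rationals $a<b$ strictly between these two numbers. Then $F_t(a)=F_t(b)=v$, whence $v\in f_I(T_I)$ for $I=(a,b)$. So for almost every $v$, the two quantiles agree at all times. Apply (ii).
\end{proof}

\begin{defn}
\label{def:gate}
A \emph{gate} is a sequence $(t_k,B_k)_{k\ge1}$, where $(t_k)$ is a convergent sequence in $[0,1]$ and the $B_k\subset\rset$ are intervals. Its \emph{weight} is $\liminf_k\mu_{t_k}(B_k)$. A path $x$ \emph{passes through} the gate if $x(t_k)\in B_k$ for all sufficiently large $k$. A constant sequence is called a \emph{simple} gate and is written $(t,B)$.

The \emph{capacity} $c(A)$ of a set $A\subset\paths$ is the infimum of the total weight of a countable collection of gates such that every $x\in A$ passes through at least one of them. The family $\mu$ satisfies the \emph{gate condition} if $c(\paths)=1$.
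\end{defn}

The capacity is monotone and countably subadditive, and $c(\paths)\le1$. The gate condition says that every countable collection of gates of total weight less than one is avoided by some path. Lower limits are used in a similar way in Martio's approximation modulus of a family of curves \cite{Martio}.

\begin{lem}
\label{lem:gates}
Let $\mu$ be a family.
\begin{enumerate}[(i)]
\item If $P$ is a finite Borel measure on $\paths$ whose margins satisfy $P_t\le\mu_t$ for all $t$, then every $A\subset\paths$ has outer $P$-measure at most $c(A)$.
\item The set of paths $x$ such that $x(t)\notin\supp\mu_t$ for some $t$ has capacity zero.
\item The gate condition implies that $\mu$ is weakly continuous.
\item If $\mu$ is weakly continuous and no $\mu_t$ has an atom, then the capacity is unchanged if only simple gates are allowed.
\end{enumerate}
\end{lem}

\begin{proof}
\textit{(i)} By Fatou's lemma, the paths passing through a gate form a set whose $P$-measure is at most the weight of the gate.

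\textit{(ii)} For such a path there exist $I\in\mathcal{I}$ and $t\in T_I$ with $x(t)\in I$. By continuity, $t$ can be taken in a fixed countable dense subset of $T_I$. The corresponding simple gates $(t,I)$ are countable in number and have weight zero.

\textit{(iii)} Let $t_k\to t$ and $a\in\rset$. Every path passes through $(t,(-\infty,a])$ or through $(t_k,(a,\infty))_k$. Hence $\liminf_k\mu_{t_k}((a,\infty))\ge\mu_t((a,\infty))$. The same argument applies to $(-\infty,a)$. Thus $F_{t_k}(a)\to F_t(a)$ whenever $a$ is not an atom of $\mu_t$.

\textit{(iv)} Consider a gate $(t_k,B_k)_k$ with $t_k\to t$ through which some path passes. Choose a subsequence along which $\mu_{t_k}(B_k)$ tends to the weight and the endpoints of $B_k$ tend to limits $a\le b$ in $[-\infty,\infty]$. A path passing through the gate satisfies $a\le x(t)\le b$. If $a<a'<b'<b$, then $\mu_t((a',b'))$ is at most the weight, by the portmanteau theorem. Since $\mu_t$ has no atoms, we can replace the gate by $(t,[a,b]\cap\rset)$ without increasing the weight.
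\end{proof}

\section{A distance on the quantile scale}
\label{sec:distance}

Throughout this section, $\mu$ satisfies the gate condition. In particular, it is weakly continuous. We turn the capacity into a pseudometric in Subsection~\ref{subsec:marks}, and we extend the associated length to a compact space in Subsection~\ref{subsec:fences}. The property on which the paper rests is proved in Subsection~\ref{subsec:gaps}.

\subsection{Marks}
\label{subsec:marks}

A \emph{half-line} is a set of the form $(-\infty,y)$, $(-\infty,y]$, $\varnothing$ or $\rset$. Let $R_t$ be the set of values $\mu_t(A)$, where $A$ is a half-line. This set is the closure of the range of $F_t$. It is compact, and the values of $F_t$ at its continuity points are dense in it.

A \emph{mark} is a pair $p=(t,u)$ with $u\in R_t$. We call $t$ its \emph{time} and $h(p)=u$ its \emph{height}, and we write $\Delta(p,q)=h(q)-h(p)$. Choose a half-line $A_p$ with $\mu_t(A_p)=u$. A path $x$ is \emph{below} $p$ if $x(t)\in A_p$, and \emph{above} $p$ otherwise. For marks $p$ and $q$, put
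\[
  \kappa(p,q)=c(\{x\in\paths: x\text{ is above }p\text{ and below }q\}).
\]
Two choices of $A_p$ differ by a $\mu_t$-null interval, so that $\kappa$ does not depend on the choice. Finally, define
\begin{equation}
\label{eq:rho}
  \rho(p,q)=\max\{2\kappa(p,q)-\Delta(p,q),\;2\kappa(q,p)-\Delta(q,p)\}.
\end{equation}

\begin{lem}
\label{lem:rho}
Let $p$ and $q$ be marks.
\begin{enumerate}[(i)]
\item We have $\kappa(p,q)\ge\Delta(p,q)$.
\item The function $\rho$ is a pseudometric, and $\rho\ge\abs{\Delta}$ and $\rho\ge\kappa$.
\item If $p$ and $q$ have the same time, or if $h(p)=h(q)\in\{0,1\}$, then $\rho(p,q)=\abs{\Delta(p,q)}$.
\end{enumerate}
\end{lem}

\begin{proof}
\textit{(i)} Every path is below $p$, or above $q$, or both above $p$ and below $q$. The gate condition gives $1\le h(p)+1-h(q)+\kappa(p,q)$.

\textit{(ii)} A path is either above or below a third mark, so that $\kappa$ satisfies the triangle inequality. Hence so does $\rho$, which is symmetric and vanishes on the diagonal. By (i), we have $\rho\ge\abs{\Delta}$, and then $2\kappa\le\rho+\Delta\le2\rho$.

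\textit{(iii)} If both marks have time $t$, the simple gate $(t,A_q\setminus A_p)$ shows that $\kappa(p,q)\le\Delta(p,q)^+$, and likewise for $(q,p)$. In the other case, take $A_p=A_q=\varnothing$ or $A_p=A_q=\rset$.
\end{proof}

\subsection{Fences}
\label{subsec:fences}

A \emph{fence} on a set $J\subset[0,1]$ is an element $g$ of the compact space $\prod_{t\in J}R_t$. Given $g$, write $p_t=(t,g(t))$. For $u,v\in[0,1]$ and a finite set $S=\{t_1<\dots<t_m\}\subset J$, put
\[
  \Lambda_S(u,g,v)=\abs{u-g(t_1)}+\sum_{i=1}^{m-1}\rho(p_{t_i},p_{t_{i+1}})+\abs{g(t_m)-v},
\]
and put $\Lambda_\varnothing(u,g,v)=\abs{u-v}$. By Lemma~\ref{lem:rho}, this quantity increases with $S$ and is continuous in $g$. Let $\Lambda_J$ be the supremum of $\Lambda_S$ over the finite sets $S\subset J$. By Lemma~\ref{lem:minsup},
\begin{equation}
\label{eq:ellJ}
  \ell_J(u,v):=\min_g\Lambda_J(u,g,v)=\sup_{S\subset J\text{ finite}}\ell_S(u,v).
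\end{equation}
The function $\ell_J$ increases with $J$ and is $1$-Lipschitz in each argument. We have $\abs{u-v}\le\ell_J(u,v)\le u+v$, the upper bound coming from the fence $g\equiv0$.

The following lemma is the place where non-simple gates are needed.

\begin{lem}
\label{lem:concat}
Let $J$ and $J'$ be disjoint intervals in $[0,1]$, with $J$ to the left of $J'$, whose union is an interval. Then, for all $u,v,w\in[0,1]$,
\[
  \ell_{J\cup J'}(u,w)\le\ell_J(u,v)+\ell_{J'}(v,w).
\]
\end{lem}

\begin{proof}
If one of the intervals is empty, this is the Lipschitz property. Otherwise, $J$ has a largest element or $J'$ has a smallest one. The setting is invariant under time reversal, so we may assume that $s=\max J$ exists. Let $g$ be a fence on $J\cup J'$ whose restrictions attain $\ell_J(u,v)$ and $\ell_{J'}(v,w)$.

For $r\in J'$, let $\omega(r)$ be the supremum of $\sum_i\rho(p_{t_i},p_{t_{i+1}})$ over all $s<t_1<\dots<t_m\le r$. Then $\omega(r)\to0$ as $r\downarrow s$. Indeed, otherwise we could choose infinitely many finite sets, each to the left of the preceding one, with sums bounded away from zero, contradicting $\Lambda_{J'}(v,g,w)<\infty$. Since $\rho\ge\abs{\Delta}$, the limit $u_*=\lim_{r\downarrow s}g(r)$ exists. We claim that
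\begin{equation}
\label{eq:germ}
  \limsup_{r\downarrow s}\rho(p_s,p_r)\le\abs{g(s)-u_*}.
\end{equation}

Let $a$ be a continuity point of $F_s$, and let $p=(s,F_s(a))$, with $A_p=(-\infty,a]$. Given $r\in J'$, choose $r=r_1>r_2>\dots$ tending to $s$, and let $A_k$ be the half-line of $p_{r_k}$. Consider a path above $p$ and below $p_r$. Either it is above $p_{r_{k+1}}$ and below $p_{r_k}$ for some $k$, or it is below every $p_{r_k}$. In the second case it passes through the gate $(r_k,A_k\cap(a,\infty))_k$. Since $F_{r_k}(a)\to F_s(a)$, this gate has weight $(u_*-F_s(a))^+$. Using $\kappa\le\rho$, we obtain
\[
  \kappa(p,p_r)\le\omega(r)+(u_*-F_s(a))^+.
\]
The same argument, with the gate $(r_k,(-\infty,a]\setminus A_k)_k$ and the gate $(s,\{a\})$ of weight zero, gives
\[
  \kappa(p_r,p)\le\omega(r)+(F_s(a)-u_*)^+.
\]
By \eqref{eq:rho}, it follows that $\limsup_{r\downarrow s}\rho(p,p_r)\le\abs{F_s(a)-u_*}$. We can make $\rho(p_s,p)=\abs{g(s)-F_s(a)}$ arbitrarily small by the choice of $a$. This proves \eqref{eq:germ}.

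Now let $S\subset J$ and $S'\subset J'$ be finite. Enlarging these sets, we may assume that $s\in S$ and that $r=\min S'$ is as close to $s$ as we wish. We have
\begin{align*}
  \Lambda_{S\cup S'}(u,g,w)
  ={}&\Lambda_S(u,g,v)+\Lambda_{S'}(v,g,w)\\
  &+\bigl[\rho(p_s,p_r)-\abs{g(s)-v}-\abs{v-g(r)}\bigr].
\end{align*}
The first two terms add up to at most $\ell_J(u,v)+\ell_{J'}(v,w)$. By \eqref{eq:germ}, the upper limit of the bracket as $r\downarrow s$ is at most zero.
\end{proof}

Replace each time $t\in[0,1]$ by two copies $t^-<t^+$, and let $\TT$ be the resulting lexicographically ordered set with its order topology. This is the double arrow space. It is compact and Hausdorff, and the projection $t^\pm\mapsto t$ is continuous. If $t_k$ decreases strictly to $t$, then $t_k^\pm\to t^+$, and if $t_k$ increases strictly to $t$, then $t_k^\pm\to t^-$. For $\sigma\le\tau$ in $\TT$, consider the interval
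\[
  J(\sigma,\tau)=\{t\in[0,1]:\sigma\le t^-\text{ and }t^+\le\tau\}.
\]
On the compact space $\KK=\TT\times[0,1]$, define a symmetric function $\ell$ by
\[
  \ell\bigl((\sigma,u),(\tau,v)\bigr)=\ell_{J(\sigma,\tau)}(u,v),\qquad\sigma\le\tau.
\]
We keep the notation $h$ for the second coordinate and $\Delta$ for its increments. Each mark $p=(t,u)$ has two copies $p^\pm=(t^\pm,u)$ in $\KK$.

\begin{prop}
\label{prop:ell}
The function $\ell$ has the following properties.
\begin{enumerate}[(i)]
\item It is an lsc pseudometric on $\KK$, and $\ell\ge\abs{\Delta}$. Equality holds for points with the same first coordinate, and for points that both have height $0$ or both have height $1$.
\item For every mark $p$, we have $\ell(p^-,p^+)=0$. Hence $\ell(p,q)$ is well defined for marks.
\item If $p$ and $q$ are marks with times $s<t$, then
\[
  \ell(p,q)=\sup_{s=t_0<\dots<t_m=t}\;\min\sum_{i=1}^m\rho(o_{i-1},o_i),
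\]
where the minimum is over marks $o_i$ with times $t_i$ such that $o_0=p$ and $o_m=q$. In particular, $\ell\ge\rho$ on all pairs of marks.
\item If $p$ and $q$ are marks with times $s\le t$, and if $r\in[s,t]$, then there is a mark $o$ with time $r$ such that $\ell(p,q)=\ell(p,o)+\ell(o,q)$.
\end{enumerate}
\end{prop}

\begin{proof}
\textit{(i)} The comparison with $\abs{\Delta}$ follows from the definition, using the fences $g\equiv0$ and $g\equiv1$ for the last statement.

Let $\sigma\le\tau$ and suppose that $\ell_{J(\sigma,\tau)}(u,v)>\gamma$. By \eqref{eq:ellJ}, we have $\ell_S(u,v)>\gamma$ for some finite $S\subset J(\sigma,\tau)$. This inequality persists near $(u,v)$. The inclusion persists near $(\sigma,\tau)$, because it can be written as $\sigma<t^+$ and $t^-<\tau$ for all $t\in S$; if $S$ is empty, use $\ell\ge\abs{\Delta}$ instead. Hence $\ell$ is lsc.

For the triangle inequality, let $(\upsilon,w)$ be a third point. If $\sigma\le\upsilon\le\tau$, then $J(\sigma,\tau)$ is the disjoint union of $J(\sigma,\upsilon)$ and $J(\upsilon,\tau)$, and Lemma~\ref{lem:concat} applies. If $\upsilon>\tau$, then
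\[
  \ell_{J(\sigma,\tau)}(u,v)\le\ell_{J(\sigma,\upsilon)}(u,w)+\abs{v-w}
  \le\ell_{J(\sigma,\upsilon)}(u,w)+\ell_{J(\tau,\upsilon)}(v,w).
\]
The case $\upsilon<\sigma$ is symmetric.

\textit{(ii)} We have $J(t^-,t^+)=\{t\}$, and $\ell_{\{t\}}(u,u)=0$ for $u\in R_t$.

\textit{(iii)} We have $\ell(p,q)=\ell_{[s,t]}(h(p),h(q))$. In \eqref{eq:ellJ} it suffices to consider sets $S$ containing $s$ and $t$. By Lemma~\ref{lem:rho}(ii)--(iii), the minimum defining $\ell_S$ is then attained by a fence with $g(s)=h(p)$ and $g(t)=h(q)$. For marks with equal times, $\ell=\abs{\Delta}=\rho$.

\textit{(iv)} Let $g$ attain $\ell_{[s,t]}(h(p),h(q))$ and put $o=(r,g(r))$. Considering finite sets that contain $r$, we find
\[
  \ell(p,q)=\Lambda_{[s,r]}(h(p),g,g(r))+\Lambda_{[r,t]}(g(r),g,h(q))\ge\ell(p,o)+\ell(o,q).
\]
The reverse inequality is the triangle inequality.
\end{proof}

We will also need the directed distance
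\[
  d(p,q)=\tfrac12\{\ell(p,q)+\Delta(p,q)\},\qquad p,q\in\KK.
\]
It is nonnegative and lsc, it satisfies the triangle inequality, and it inherits Proposition~\ref{prop:ell}(iv) in both directions of time. For marks, \eqref{eq:rho} and $\rho\le\ell$ give
\begin{equation}
\label{eq:kappa:d}
  \kappa(p,q)\le d(p,q),\qquad d(q,p)=d(p,q)-\Delta(p,q).
\end{equation}

\subsection{Short cuts along a gap}
\label{subsec:gaps}

Fix $I=(a,b)\in\mathcal{I}$ such that $T=T_I$ is not empty. For $t\in T$, let $z_t$ be the mark $(t,f_I(t))$, with half-line $(-\infty,a]$. By Lemma~\ref{lem:quantile}(i), the set
\[
  G_I=\{z_t^-,z_t^+:t\in T\}
\]
is a compact subset of $\KK$.

For $n\ge1$, cut $T$ at each bounded component of $\rset\setminus T$ of length greater than $1/n$. This yields a finite partition of $T$, whose members we call \emph{$n$-cells}. Each $n$-cell is open and closed in $T$ and is the intersection of $T$ with an interval. The partitions get finer as $n$ grows. An open and closed subset of $T$ is at a positive distance from its complement in $T$, and so it is a union of $n$-cells for all large $n$.

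An \emph{$n$-chain} from a mark $p$ to a mark $q$ is a finite sequence of pairs of marks $(p_1,q_1),\dots,(p_m,q_m)$, called \emph{links}, with two properties. First, $p_1=p$ and $q_m=q$. Second, for each $i<m$, we have $q_i=z_s$ and $p_{i+1}=z_t$ for some $s$ and $t$ in a common $n$-cell. The \emph{cost} of the chain is $\sum_id(p_i,q_i)$. Let $d_n(p,q)$ be the infimum of these costs. In words, moves within a cell are free.

We have $d_n\le d_{n+1}\le d$, and $d_n(z_s,z_t)=0$ if $s$ and $t$ are in the same $n$-cell. Each $d_n$ satisfies the triangle inequality, as one sees by merging the last link of one chain with the first link of the next. In particular, $(s,t)\mapsto d_n(z_s,z_t)$ is constant on products of $n$-cells.

\begin{prop}[Short cuts do not help in the limit]
\label{prop:shortcuts}
For all marks $p$ and $q$, we have $\lim_{n\to\infty}d_n(p,q)=d(p,q)$.
\end{prop}

\begin{proof}
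Write $d_\infty=\lim_nd_n$. Fix $p$ and $q$ and put $D=d_\infty(p,q)$. We must show that $D\ge d(p,q)$. The first step resembles the proof of Go\l\k{a}b's theorem on the semicontinuity of length.

\textit{Step 1: a limit set of links.}
Let $Z$ be the compact metric space obtained by adding two isolated points to $T$. A point $t\in T$ stands for the mark $z_t$, and the two new points stand for $p$ and $q$. The function $h$ is continuous on $Z$. The function $d$ is lsc on $Z^2$, since its sublevel sets are continuous images of compact sets, by Proposition~\ref{prop:ell}(i)--(ii) and the compactness of $G_I$.

For each $n$, choose an $n$-chain from $p$ to $q$ of cost at most $D+1/n$, and let $E_n\subset Z^2$ be the set of its links. Along a subsequence, $E_n$ converges in the Hausdorff metric to a compact set $E$. Let $E'$ be a countable dense subset of $E$.

Take finitely many distinct elements $(o_j,o_j')$, $1\le j\le m$, of $E$, and approximate them by links $(o_{j,n},o'_{j,n})\in E_n$. These links are distinct for large $n$. After renumbering and passing to a further subsequence, they occur in the chain in the order $j=1,\dots,m$. Put $o_0'=o'_{0,n}=p$ and $o_{m+1}=o_{m+1,n}=q$. The part of the chain between $o'_{j,n}$ and $o_{j+1,n}$ costs at least $d_n(o'_{j,n},o_{j+1,n})$. For fixed $k$ and large $n$, this is at least $d_k(o'_{j,n},o_{j+1,n})=d_k(o_j',o_{j+1})$. Letting first $n$ and then $k$ tend to infinity, we get
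\begin{equation}
\label{eq:links}
  \sum_{j=1}^md(o_j,o_j')+\sum_{j=0}^md_\infty(o_j',o_{j+1})\le D.
\end{equation}

\textit{Step 2: comparison with $\rho$.}
Let $x$ be a path with $x(t)\notin I$ for all $t\in T$. By Lemma~\ref{lem:gates}(ii), the other paths form a set of capacity zero. The set $U=\{o\in Z:x\text{ is above }o\}$ is open and closed, because for $t\in T$ the inequalities $x(t)>a$ and $x(t)\ge b$ are equivalent. So for large $n$, a free move never leads from $U$ to $Z\setminus U$ or back.

Suppose that $x$ is above $p$ and below $q$. Then, for large $n$, the set $E_n$ meets $U\times(Z\setminus U)$. This product is open and closed, so that $E$ and $E'$ meet it too. Thus $x$ is above $o$ and below $o'$ for some $(o,o')\in E'$. Likewise, if $x$ is below $p$ and above $q$, then it is below $o$ and above $o'$ for some $(o,o')\in E'$. Countable subadditivity and \eqref{eq:kappa:d} give
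\begin{equation}
\label{eq:cover}
  \kappa(p,q)\le\sum_{(o,o')\in E'}d(o,o'),\qquad
  \kappa(q,p)\le\sum_{(o,o')\in E'}d(o',o).
\end{equation}
By \eqref{eq:links}, the first sum is at most $D$. As $p$ and $q$ were arbitrary, Lemma~\ref{lem:rho}(i) now shows that $d_\infty\ge\kappa\ge\Delta$ for all pairs of marks.

Insert $d_\infty\ge\Delta$ in \eqref{eq:links}. The increments of $h$ telescope, and by \eqref{eq:kappa:d} we obtain
\[
  \sum_{j=1}^md(o_j',o_j)=\sum_{j=1}^m\{d(o_j,o_j')-\Delta(o_j,o_j')\}\le D-\Delta(p,q).
\]
Hence the second sum in \eqref{eq:cover} is at most $D-\Delta(p,q)$. Both terms in \eqref{eq:rho} are therefore at most $2D-\Delta(p,q)$. We have shown that, for all pairs of marks,
\begin{equation}
\label{eq:rho:dinfty}
  \rho\le2d_\infty-\Delta.
\end{equation}
If $p$ and $q$ have the same time, then $\rho(p,q)=\ell(p,q)$ and the proof is complete.

\textit{Step 3: comparison with $\ell$.}
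Let $r$ be strictly between the times of $p$ and $q$. If $r\notin T$, take $n$ so large that no $n$-cell has points on both sides of $r$. In any $n$-chain from $p$ to $q$, there are two consecutive terms of the sequence $p_1,q_1,p_2,\dots,q_m$ such that $r$ lies in the closed interval between their times. If these terms form a link, we can split it, at no extra cost, at a mark with time $r$, by Proposition~\ref{prop:ell}(iv). If they form a free move, then $r$ belongs to the same cell, and we split the chain at $z_r$. Consequently,
\[
  d_n(p,q)\ge\min_{o\in\{r\}\times R_r}\{d_n(p,o)+d_n(o,q)\}.
\]
The expression in braces increases with $n$. It is continuous in $o$, since $d_n\le d\le\abs{\Delta}$ on $\{r\}\times R_r$. By Lemma~\ref{lem:minsup}, some mark $o$ with time $r$ satisfies $d_\infty(p,q)\ge d_\infty(p,o)+d_\infty(o,q)$.

Repeating the argument, for any finite subdivision of the time interval between $p$ and $q$ we find marks $p=o_0,\dots,o_m=q$ at the subdivision times such that $D\ge\sum_id_\infty(o_{i-1},o_i)$. By \eqref{eq:rho:dinfty},
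\[
  2D-\Delta(p,q)\ge\sum_{i=1}^m\rho(o_{i-1},o_i).
\]
Since $\rho$ and $\ell$ are symmetric, Proposition~\ref{prop:ell}(iii) yields $2D-\Delta(p,q)\ge\ell(p,q)$, whichever of the two marks comes first in time. Thus $D\ge d(p,q)$.
\end{proof}

\section{Characterization of realizable families}
\label{sec:main}

We want to write $\mu$ as the sum of two parts of mass one half. One part will be described by its distribution functions, read on the quantile scale of $\mu$. Lemma~\ref{lem:dense} shows that the mass of this part below a given gap can be made to take finitely many values. Proposition~\ref{prop:main} then deals with all gaps and both parts at once.

Suppose that $\mu$ satisfies the gate condition. Let $\LL$ be the set of continuous functions $\psi:\KK\to\rset$ such that
\[
  \psi(q)-\psi(p)\le d(p,q),\qquad p,q\in\KK.
\]
Equivalently, $2\psi-h$ is $1$-Lipschitz with respect to $\ell$. The set $\LL$ is convex and uniformly closed, and it contains $0$ and $h$. It is stable under pointwise maxima and minima, under the addition of constants, and under the reflection $\psi\mapsto h-\psi$.

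By Proposition~\ref{prop:ell}(i)--(ii), each $\psi\in\LL$ is non-decreasing and $1$-Lipschitz in its second argument, and it is constant on $\TT\times\{0\}$ and on $\TT\times\{1\}$. It takes the same value at both copies of a mark $p$, and we denote this value by $\psi(p)$. Let
\[
  \LL_0=\{\psi\in\LL:\psi=0\text{ on }\TT\times\{0\},\ \psi=\tfrac12\text{ on }\TT\times\{1\}\}.
\]
With the supremum norm, $\LL_0$ is a complete metric space. It contains $h/2$, and the reflection is an isometry of $\LL_0$ onto itself. We put $G_I=\varnothing$ if $T_I=\varnothing$.

\begin{lem}
\label{lem:dense}
Let $\mu$ satisfy the gate condition and let $I\in\mathcal{I}$. The functions in $\LL_0$ that take finitely many values on $G_I$ are dense in $\LL_0$.
\end{lem}

\begin{proof}
We may assume that $T=T_I$ is not empty. Let $\psi\in\LL_0$ and $0<\eps<1$, and put $\chi=(1-\eps)\psi+\eps h\in\LL$. The map $t\mapsto\chi(z_t)$ is continuous on $T$, since $T$ is a quotient of the compact set $G_I$. Define
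\[
  \chi_n(t)=\inf_{s\in T}\{\chi(z_s)+d_n(z_s,z_t)\},\qquad t\in T.
\]
This function is constant on $n$-cells, and it satisfies $\chi_n(t)\le\chi(z_t)$ and $\chi_n(t)-\chi_n(s)\le d(z_s,z_t)$. The functions
\[
  (s,t)\mapsto\{\chi(z_t)-\chi(z_s)-d_n(z_s,z_t)\}^+
\]
are continuous on $T^2$, and they decrease to zero by Proposition~\ref{prop:shortcuts}. By Dini's theorem, we can fix $n$ such that $\abs{\chi_n(t)-\chi(z_t)}\le\eps/4$ for all $t\in T$.

View $\chi_n$ as a function on $G_I$. Then $2\chi_n-h$ is continuous on $G_I$ and $1$-Lipschitz with respect to $\ell$. By Lemma~\ref{lem:extension}, the function $\chi_n$ has an extension $\tilde\chi\in\LL$. Replace $\tilde\chi$ by $\{\tilde\chi\vee(\chi-\eps/4)\}\wedge(\chi+\eps/4)$. This does not change it on $G_I$, and now $\abs{\tilde\chi-\chi}\le\eps/4$ on $\KK$.

Let $\beta_0$ and $\beta_1$ be the values of $\tilde\chi$ at heights $0$ and $1$. Those of $\chi$ are $0$ and $(1+\eps)/2$, so that $\abs{\beta_0}\le\eps/4$ and $1\le2(\beta_1-\beta_0)\le1+2\eps$. The function
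\[
  \frac{\tilde\chi-\beta_0}{2(\beta_1-\beta_0)}
\]
therefore belongs to $\LL_0$. It takes finitely many values on $G_I$, and it converges uniformly to $\psi$ as $\eps\to0$.
\end{proof}

\begin{prop}[Margins of continuous processes]
\label{prop:main}
For every family $\mu$, the following four statements are equivalent:
\begin{enumerate}[(i)]
\item The family $\mu$ is realizable.
\item For every $\eps>0$, there is a realizable family $\nu$ with $\nu_t\le(1+\eps)\mu_t$ for all $t$.
\item The family $\mu$ satisfies the gate condition.
\item There are regular families $\mu'$ and $\mu''$ such that, for all $t$,
\[
  \mu_t=\tfrac12(\mu_t'+\mu_t''),\qquad\supp\mu_t'=\supp\mu_t''=\supp\mu_t.
\]
\end{enumerate}
If $\mu$ is weakly continuous and no $\mu_t$ has an atom, they are also equivalent to the following one:
\begin{enumerate}[(i)]
\setcounter{enumi}{4}
\item For all sequences of times $t_i$ and intervals $B_i$ such that $\sum_i\mu_{t_i}(B_i)<1$, there is a path $x$ with $x(t_i)\notin B_i$ for all $i$.
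\end{enumerate}
\end{prop}

\begin{proof}
Clearly (i) implies (ii). If (ii) holds, apply Lemma~\ref{lem:gates}(i) to the law of a process realizing $\nu$, divided by $1+\eps$. This gives $c(\paths)\ge1/(1+\eps)$, and (iii) follows. If (iv) holds, toss a fair coin to choose between the quantile processes of $\mu'$ and $\mu''$; this proves (i). The equivalence of (iii) and (v) is Lemma~\ref{lem:gates}(iv).

It remains to show that (iii) implies (iv). For $I\in\mathcal{I}$ and $k\ge1$, consider the following two properties of a function $\psi\in\LL_0$:
\begin{enumerate}[(a)]
\item The set $\psi(G_I)$ has Lebesgue measure less than $1/k$.
\item We have $\psi(\tau,v)>\psi(\tau,u)$ for all $\tau\in\TT$ and all $u,v\in[0,1]$ with $v\ge u+1/k$.
\end{enumerate}
Property (a) defines an open set, since a compact set of measure less than $1/k$ has a neighbourhood of measure less than $1/k$. This open set is dense by Lemma~\ref{lem:dense}. Property (b) defines an open set by compactness. That set is dense too, since it contains $(1-\eps)\psi+\eps h/2$ for all $\psi\in\LL_0$ and $0<\eps<1$.

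The images of these sets under the reflection are open and dense as well. By Baire's theorem, there is a $\psi\in\LL_0$ such that both $\psi$ and $h-\psi$ satisfy (a) and (b) for all $I$ and $k$. Since $(t,F_t(y))$ is a mark, we can define
\[
  F_t'(y)=2\psi(t,F_t(y)),\qquad F_t''(y)=2(h-\psi)(t,F_t(y)).
\]
The map $u\mapsto2\psi(t^+,u)$ is an increasing homeomorphism of $[0,1]$. Hence $F_t'$ is the distribution function of a probability measure $\mu_t'$ with the same null intervals as $\mu_t$. The same holds for $F_t''$, and $F_t'+F_t''=2F_t$. By symmetry, it is enough to prove that $\mu'$ is regular.

Let $y$ be a continuity point of $F_t$, and let $t_k\to t$ be strictly monotone. Then $(t_k^+,F_{t_k}(y))$ converges in $\KK$ to one of the two copies of the mark $(t,F_t(y))$. Since $\psi$ is continuous, $F_{t_k}'(y)\to F_t'(y)$. Thus $\mu'$ is weakly continuous.

The sets $T_I$ are the same for $\mu'$ as for $\mu$. For $I=(a,b)$ and $t\in T_I$, we have $F_t'(a)=2\psi(z_t)$. By (a), these values form a Lebesgue null set. Lemma~\ref{lem:quantile}(iii), applied to $\mu'$, shows that $\mu'$ is regular.
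\end{proof}

\begin{rem}
The process obtained from (iv) is a function of one coin and one uniform variable. Its law is carried by two sets of paths, each of which is totally ordered. The use of category in (a) is akin to Bate's theorem that a typical Lipschitz function maps a purely unrectifiable set to a null set \cite{Bate}.
\end{rem}

\begin{rem}[Other time intervals]
A family indexed by $\rset$ or $[0,\infty)$ belongs to a continuous process if and only if its restriction to each interval $[k,k+1]$ does. Indeed, the pieces can be joined by making them conditionally independent given their values at the integers. So Proposition~\ref{prop:main} settles these cases too.
\end{rem}

\section{Applications and examples}
\label{sec:applications}

We first restate the result for Markov chains (Subsection~\ref{subsec:maps}). We then show that realizability is not a Borel property (Subsection~\ref{subsec:borel}). The examples in Subsection~\ref{subsec:examples} explain the form of Proposition~\ref{prop:main}.

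\subsection{Random continuous maps}
\label{subsec:maps}

A Markov kernel $\Pi$ on $[0,1]$ is \emph{represented by random continuous maps} if there is a random continuous map $\Phi:[0,1]\to[0,1]$ such that $\Phi(t)$ has law $\Pi(t,\cdot\,)$ for every $t$. The chain is then obtained by composing independent copies of $\Phi$; see \cite{Kifer}.

\begin{prop}
\label{prop:maps}
A Markov kernel $\Pi$ on $[0,1]$ is represented by random continuous maps if and only if the family $\mu_t=\Pi(t,\cdot\,)$ satisfies the gate condition. In that case, the random map can be chosen in the union of two totally ordered sets of maps.
\end{prop}

\begin{proof}
A continuous process with these margins almost surely takes values in $[0,1]$ at all rational times, and hence at all times. Apply Proposition~\ref{prop:main}.
\end{proof}

\subsection{There is no Borel criterion}
\label{subsec:borel}

Let $K\subset[0,1]$ be the middle-thirds Cantor set, let $\varphi$ be the Cantor function, and put $m=\frac12+\frac14\varphi$. The components of $[0,1]\setminus K$ will be called \emph{holes}. For a hole $H$, let $\theta_H$ be the increasing affine map from $H$ onto $(-1,2)$.

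Let $N\subset[0,1]$ be compact and non-empty. Put $e(t)=1$ for $t\in K$, and $e(t)=\min\{1,\dist(\theta_H(t),N)\}$ for $t$ in a hole $H$. With $w(t)=\dist(t,K)$, define
\begin{equation}
\label{eq:lambda}
  \lambda_t=(1-w(t))\Unif[1,2]+w(t)\Unif[e(t),2].
\end{equation}
The support of $\lambda_t$ is $[e(t),2]$. The family $\lambda$ is weakly continuous, since $e$ is continuous on each hole and $w$ is continuous and vanishes on $K$. Let $\check\lambda_t$ be the image of $\lambda_t$ under $y\mapsto-y$, and put
\[
  \mu_t^N=m(t)\,\check\lambda_t+(1-m(t))\,\lambda_t.
\]
Mass moves from the positive to the negative half-line at the times in $K$. At those times the gap between the two parts is wide open. The gap closes only on a copy of $N$ inside each hole, where no net mass is transferred.

\begin{lem}
\label{lem:muN}
The family $\mu^N$ is realizable if and only if $N$ is uncountable.
\end{lem}

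\begin{proof}
Suppose first that $N$ is countable. Then $0\in\supp\mu_t^N$ for only countably many $t$, and the gates $(t,\{0\})$ have weight zero. By Lemma~\ref{lem:gates}(ii), the paths that vanish somewhere form a set of capacity zero. Every other path passes through $(0,(-\infty,0))$ or through $(1,(0,\infty))$. These gates have total weight $m(0)+1-m(1)=3/4$, so that the gate condition fails.

Suppose next that $N$ is uncountable. Then $N$ carries a probability measure without atoms. Place a copy of this measure, by means of $\theta_H^{-1}$, in each of the $2^n$ holes $H$ of length $3^{-n-1}$. Let $\varphi_n$ be the distribution function of the average of the copies. It is continuous, and $\abs{\varphi_n-\varphi}\le2^{-n}$. It is locally constant outside a closed subset of $\{e=0\}$, so it takes only countably many values on $\{e>0\}$.

Define $\nu$ in the same way as $\mu^N$, with $m$ replaced by $m_n=\frac12+\frac14\varphi_n$. The mass of $\nu_t$ below a gap equals $0$ or $1$, or else it equals $m_n(t)$ and $e(t)>0$. By Lemma~\ref{lem:quantile}(iii), the family $\nu$ is regular. Moreover, $\nu_t\le(1+2^{-n})\mu_t^N$. Hence statement (ii) of Proposition~\ref{prop:main} holds.
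\end{proof}

Let $\mathcal{W}$ be the Polish space of weakly continuous families, with the topology of uniform convergence in the bounded Lipschitz metric.

\begin{prop}
\label{prop:analytic}
The realizable families form a complete analytic subset of $\mathcal{W}$. In particular, they do not form a Borel set. This remains true among families of measures on $[-2,2]$ with densities bounded by one.
\end{prop}

\begin{proof}
The set in question is a continuous image of the Polish space of probability measures on $\paths$, and so it is analytic. By a theorem of Hurewicz \cite[Theorem~27.5]{Kechris}, the uncountable compact subsets of $[0,1]$ form a complete analytic set for the Hausdorff metric. The function $e$ depends continuously on $N$ in the supremum norm, so that $N\mapsto\mu^N$ is continuous. The measures $\mu_t^N$ live on $[-2,2]$ and have densities bounded by one. Now apply Lemma~\ref{lem:muN}.
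\end{proof}

\subsection{Examples}
\label{subsec:examples}

We keep the notation of Subsection~\ref{subsec:borel}.

\begin{ex}[One quantile process does not suffice]
\label{ex:one}
For $N=[0,1]$, the family $\mu^N$ is realizable. Let $v\in(\frac12,\frac34)$ be different from the countably many values of $m$ on the holes, and let $s\in K$ satisfy $m(s)=v$. The set $K$ accumulates at $s$ from both sides. For $t\in K$, we have $Q_t^+(v)\ge1$ if $t<s$ and $Q_t^+(v)\le-1$ if $t>s$. So the quantile process is discontinuous with probability at least $1/4$.
\end{ex}

\begin{ex}[The supports do not decide]
\label{ex:ferry}
Let $w_k\in(0,\frac18]$ decrease to zero. On each hole, let $y$ be the tent function that vanishes at the endpoints and equals $1$ at the midpoint. Put $\mu_t=(1-m(t))\delta_0+m(t)\delta_1$ for $t\in K$. For $t$ in a hole of length $3^{-k}$, put
\[
  \mu_t=(1-m(t)-w_k)\,\delta_0+w_k\,\delta_{y(t)}+m(t)\,\delta_1.
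\]
The supports do not depend on $(w_k)$. We show that $\mu$ is realizable if and only if $\sum_k2^kw_k=\infty$.

Suppose that the series converges. Consider a path that stays in the supports and goes from $0$ at time $0$ to $1$ at time $3^{-n}$. It is locally constant on $K$, so it goes from $0$ to $1$ across some hole in $[0,3^{-n}]$. It must then follow $y$ on the first half of that hole, and so it passes through a simple gate of weight $w_k$ if the hole has length $3^{-k}$. For large $n$ we get
\[
  c(\paths)\le m(0)+1-m(3^{-n})+\sum_{k>n}2^{k-n-1}w_k=1-2^{-n-2}+o(2^{-n})<1.
\]

Suppose that the series diverges, and fix $n$. In each of the $2^n$ intervals of length $3^{-n}$ in the construction of $K$, distribute a mass $2^{-n-2}$ over the holes, giving at most $w_k$ to a hole of length $3^{-k}$. Assign the mass of a hole to the path that is $0$ before the hole, follows $y$ to its midpoint, and stays at $1$ afterwards. Assign mass $1/2$ to the constant path $1$. Spread the remaining mass uniformly over the paths $x_v$, $0<v<1/4$, where $x_v$ equals $y$ on the holes of length $3^{-k}$ with $k\le n$ and $v<w_k$, and vanishes elsewhere.

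The margins of this law are carried by the supports of the $\mu_t$. They can exceed $\mu_t$ only at the atoms $0$ and $1$, and there by at most $2^{-n}+w_n$. These atoms have $\mu_t$-mass at least $1/8$. Hence statement (ii) of Proposition~\ref{prop:main} holds.
\end{ex}

\begin{ex}[With atoms, simple gates do not suffice]
\label{ex:atoms}
Take $N=\{0\}$ in \eqref{eq:lambda}, so that $e$ has exactly one zero, $t_H$, in each hole $H$. Put
\[
  \mu_t=m(t)\,\delta_0+(1-m(t))\,\lambda_t.
\]
This weakly continuous family satisfies statement (v) of Proposition~\ref{prop:main}, but it is not realizable.

Suppose that $X$ realizes it. By Lemma~\ref{lem:gates}(i)--(ii), almost surely $X_t\in\{0\}\cup[e(t),2]$ for all $t$. The indicator of $\{X_t=0\}$ is then locally constant on $K$ and constant on each of the two components of $\overline{H}\setminus\{t_H\}$. If it equals one on a component, then $X_{t_H}=0$. The events $\{X_t=0\}$, $t\in\overline{H}$, have equal probabilities, so the indicator is almost surely constant on $\overline{H}$. It is therefore constant on $[0,1]$, which contradicts $m(0)\ne m(1)$.

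Now let $(t_i,B_i)$ be simple gates of total weight less than one. Since $m\ge1/2$, at most one $B_i$ contains $0$. If none does, the zero path avoids all the gates. Otherwise, let $s$ be the time of that gate. Then
\[
  \sum_i(1-m(t_i))\,\lambda_{t_i}(B_i)<1-m(s).
\]
The zeros of $e$ accumulate, from the outside, at each endpoint of the interval $\{m=m(s)\}$, except where $[0,1]$ ends. So we can choose a closed interval $J\ni s$ such that $\sum_{t_i\in J}\lambda_{t_i}(B_i)<1$ and each endpoint of $J$ is $0$, $1$, or a zero of $e$ different from $s$. Choose a continuous $\eta:J\to[0,1]$ that vanishes exactly at the endpoints of the last kind. If $\eta=1$ away from these endpoints and $\eta$ tends to zero slowly enough, then
\[
  \sum_{i:\,t_i\in J,\ \eta(t_i)>0}\frac{\lambda_{t_i}(B_i)}{\eta(t_i)}<1.
\]
Let $V$ be uniform on $(0,1)$. Where $\eta(t)>0$, let $Y_t$ be the quantile of $\lambda_t$ at level $\eta(t)V$, and put $Y_t=0$ elsewhere. The process $Y$ is continuous, since $\lambda$ is weakly continuous with connected supports, which reach $0$ at the zeros of $\eta$. The last sum bounds the probability that $Y$ passes through one of the gates. Hence some path avoids them all.
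\end{ex}

\section{Conclusion}
\label{sec:conclusion}

We have determined which families of distributions on the real line are the margins of a continuous process (Proposition~\ref{prop:main}), and thereby which Markov chains on an interval are represented by random continuous maps (Proposition~\ref{prop:maps}). The union bound and Fatou's lemma account for all obstructions. When there is none, two quantile processes suffice. The number two cannot be lowered (Example~\ref{ex:one}), non-simple gates cannot be dropped in the presence of atoms (Example~\ref{ex:atoms}), and no Borel condition is equivalent to realizability (Proposition~\ref{prop:analytic}).

Our results do not cover processes with values in $\rset^d$ for $d\ge2$, nor random fields with a multidimensional index. The gate condition has obvious analogues in both settings, and they are still necessary. The proof of sufficiency, however, uses the order of the state space to define marks and the order of time to define fences. We do not know a necessary and sufficient condition in either setting.

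\appendix

\section{Two facts from general topology}

\begin{lem}
\label{lem:minsup}
Let $(f_i)$ be an upward directed family of continuous real functions on a non-empty compact space. Then $\sup_if_i$ attains its minimum, and $\min\sup_if_i=\sup_i\min f_i$.
\end{lem}

\begin{proof}
Let $\gamma=\sup_i\min f_i$. Clearly $\sup_if_i\ge\gamma$ everywhere. The closed sets $\{f_i\le\gamma\}$ have the finite intersection property, and so they have a common point.
\end{proof}

We use the following theorem of Matou\v{s}kov\'a \cite{Matouskova}. Let $Y$ be a compact Hausdorff space and let $\ell$ be a metric on $Y$ that is lsc on $Y\times Y$; it need not generate the topology. Then every real function on a closed subset of $Y$ that is continuous, and Lipschitz with respect to $\ell$, has a continuous extension to $Y$ with the same Lipschitz constant.

\begin{lem}
\label{lem:extension}
The same conclusion holds if $\ell$ is an lsc pseudometric.
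\end{lem}

\begin{proof}
The set $\{\ell=0\}$ is a closed equivalence relation, so that the quotient space is compact and Hausdorff. On the quotient, $\ell$ induces a metric. This metric is lsc, because its sublevel sets are continuous images of compact sets. A continuous Lipschitz function on a closed subset of $Y$ induces a continuous function, with the same Lipschitz constant, on the image of that subset, which is closed. Extend the induced function and compose it with the quotient map.
\end{proof}

\end{document}
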